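\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Sb}{\mathbf{S^2}}
\newcommand{\Hb}{\mathbf{H^2}}
\newcommand{\eps}{\varepsilon}
\newcommand{\trans}{^{\intercal}}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the Feynman--Kac representation\\ for Hamilton--Jacobi--Bellman IPDE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

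\begin{abstract}
Kharroubi and Pham proved that the minimal solution of a backward stochastic differential equation (BSDE) with nonpositive jumps, driven by a regime switching jump-diffusion, does not depend on the initial regime and is a viscosity solution of an integro-partial differential equation (IPDE) of Hamilton--Jacobi--Bellman (HJB) type. We give a short proof of this theorem, for a generator depending on $(y,z,u)$ and a possibly degenerate diffusion. Independence of the regime is read off a single right-continuous path of the solution. The viscosity inequalities and the terminal condition follow from the comparison lemma for BSDEs. From the theory of viscosity solutions we use only the definition. The proof also removes the geometric assumptions on the compact control set, and the structural assumption on the generator that was needed at the terminal time.
\end{abstract}

\section{Introduction}

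The Feynman--Kac formula expresses the solution of a linear parabolic equation as an expectation along a diffusion. BSDEs extend it to semilinear equations, by the work of Pardoux and Peng \cite{PP}, and to semilinear IPDEs, by that of Barles, Buckdahn and Pardoux \cite{BBP}. These results do not reach the HJB equation
\begin{equation}\label{HJBintro}
\partial_t w+\sup_{a\in A}\Big[b(x,a)\cdot D_xw+\tfrac12\tr\big(\sigma\sigma\trans(x,a)D_x^2w\big)+f\big(x,a,w,\sigma\trans(x,a)D_xw\big)\Big]=0,
\end{equation}
in which the control acts on the second-order term.

Building on \cite{Bou,KMPZ}, Kharroubi and Pham \cite{KP} represent \eqref{HJBintro} and its integro-differential version as follows. The control is replaced by a pure jump process $I$, driven by a Poisson random measure on $\R_+\times A$, and $X$ is the state process run with the regime $I$. One then takes the minimal solution $Y$ of a BSDE whose jumps at the changes of regime are constrained to be nonpositive. It has the form $Y_s=v(s,X_s,I_s)$, and the constraint gives
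\begin{equation}\label{aeintro}
v(s,X_{s^-},a')\le Y_{s^-}\qquad\text{for almost every }(\omega,s,a').
\end{equation}
Their main result, Theorem 3.1 of \cite{KP}, states that $v(t,x,a)$ does not depend on $a$ and is a viscosity solution of the HJB equation.

They point out that the first assertion would follow from \eqref{aeintro} if $v$ were known to be continuous. Since it is not, they show that $v$ is a viscosity supersolution of $-|D_av|=0$, freeze the variables $(t,x)$, and conclude by inf-convolution, semiconcavity and Rademacher's theorem. This requires the interior of $A$ to be connected. They then obtain the HJB equation by half-relaxed limits of penalized IPDEs in the variables $(t,x,a)$, with an enlarged class of test functions to handle $\partial A$. The terminal condition comes from a comparison principle for IPDEs. This analytic approach is reused or adapted in \cite{CCP,CFP,CC}.

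A second approach, due to Fuhrman and Pham \cite{FP}, identifies $Y$ with the value of a control problem. Bandini, Confortola and Cosso \cite{BCC} extend it to jump-diffusions and derive the viscosity property from a randomized dynamic programming principle; see also the survey \cite{Fuh}. It allows very general control sets. However, it rests on the equality of the values of the original and the randomized control problems, which is a substantial theorem, and in these works $f$ does not depend on the unknown.

Our proof uses neither penalized IPDEs nor control problems. It rests on two observations.
\begin{enumerate}
\item Continuity of $v$ is not needed in \eqref{aeintro}. Start from $(t,x,a)$ and let $s\downarrow t$. The right side tends to $v(t,x,a)$, because the paths of $Y$ are right-continuous. On the left side lower semicontinuity suffices, and $v$ is an increasing limit of continuous functions. Hence $v(t,x,a')\le v(t,x,a)$, and symmetry gives equality.
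\item For a smooth function $\psi(s,x)$, the process $\psi(s,X_s)$ does not jump when the regime changes, so it pays no penalty. A classical supersolution of the HJB equation is therefore a barrier for all the penalized BSDEs at once. One global barrier gives the a priori bound and the terminal condition, and one local barrier gives the subsolution property.
\end{enumerate}
In particular, no test function depends on $a$, and no sequence of contact points has to be followed.

The ingredients are classical. From \cite{KP} we take the penalization scheme, the lower semicontinuity of $v$, the inequality \eqref{aeintro}, and the use of a function like $e^{\rho(T-t)}(1+|x|^p)$ for the a priori bound. The comparison lemma is proved by the linearization of \cite{EPQ,Roy}. Comparing a BSDE with a test function along the forward process is the usual method for semilinear equations \cite{PP,BBP}. Lowering a test function near a contact point is the bump construction of Perron's method \cite{Ish}, whose stochastic version for HJB equations is due to Bayraktar and S\^{\i}rbu \cite{BS}. To our knowledge, what is new is the first observation, and the use of the second to avoid any passage to the limit in viscosity solutions. No result of \cite{KP} is assumed. Besides stochastic calculus we use two published results on BSDEs, stated in Section \ref{sec:form}. Both serve only to construct the minimal solution, as they do in \cite{KP}.

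Section \ref{sec:bsde} sets up the constrained BSDE and constructs its minimal solution. Section \ref{sec:ipde} states and proves the representation theorem, and Section \ref{sec:concl} concludes.

\section{The Markovian BSDE with nonpositive jumps}\label{sec:bsde}

\subsection{Setting and assumptions}\label{sec:form}

Fix $T>0$, a nonempty compact set $A\subset\R^q$ and a Borel set $L\subset\R^l\setminus\{0\}$. A complete probability space carries three independent objects: a $d$-dimensional Brownian motion $W$, a Poisson random measure $\vartheta$ on $\R_+\times L$ with intensity $\lambda_\vartheta(d\ell)\,dt$, and a Poisson random measure $\pi$ on $\R_+\times A$ with intensity $\lambda_\pi(da)\,dt$. We suppose that
\[
\int_L(1\wedge|\ell|^2)\,\lambda_\vartheta(d\ell)<\infty,\qquad \lambda_\pi(A)<\infty.
\]
The compensated measures are $\tilde\vartheta$ and $\tilde\pi$, and $(\Fc_t)$ is the completed natural filtration. By independence, $\vartheta$ and $\pi$ a.s.\ have no common jump time.

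The coefficients are Borel functions $b(x,a)\in\R^d$, $\sigma(x,a)\in\R^{d\times d}$, $\beta(x,a,\ell)\in\R^d$, $g(x,a)\in\R$ and $f(x,a,y,z,u)\in\R$, where $x,z\in\R^d$, $a\in A$, $\ell\in L$, $y\in\R$ and $u\in L^2(\lambda_\vartheta)$. The following assumptions of \cite{KP} are in force throughout.
\begin{description}
\item[(HFC)] The functions $b$ and $\sigma$ are Lipschitz, and
\begin{align*}
|\beta(x,a,\ell)|&\le C(1+|x|)(1\wedge|\ell|),\\
|\beta(x,a,\ell)-\beta(x',a',\ell)|&\le C(|x-x'|+|a-a'|)(1\wedge|\ell|).
\end{align*}
\item[(HBC1)] The function $f$ is Lipschitz in all its variables. The function $g$ is continuous, and $|g(x,a)|\le C(1+|x|^m)$ for some $m\ge0$.
\item[(HBC2)] There are constants $-1<C_1\le0\le C_2$ and a Borel function $\gamma$, with $C_1(1\wedge|\ell|)\le\gamma\le C_2(1\wedge|\ell|)$, such that
\[
f(x,a,y,z,u)-f(x,a,y,z,u')\le\int_L\gamma(x,a,\ell,y,z,u,u')\,(u-u')(\ell)\,\lambda_\vartheta(d\ell).
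\]
\end{description}

For $(t,x,a)\in[0,T]\times\R^d\times A$, let $(X,I)$ be the solution on $[t,T]$ of
\begin{align*}
dX_s&=b(X_s,I_s)\,ds+\sigma(X_s,I_s)\,dW_s+\int_L\beta(X_{s^-},I_{s^-},\ell)\,\tilde\vartheta(ds,d\ell), & X_t&=x,\\
dI_s&=\int_A(a'-I_{s^-})\,\pi(ds,da'), & I_t&=a.
\end{align*}
It satisfies $\E\sup_s|X_s|^p\le C_p(1+|x|^p)$ for all $p\ge2$. We show the starting point as a superscript only when needed.

Every backward equation in this paper has the following form, for some integer $n\ge0$:
\begin{equation}\tag{E$_n$}
\begin{aligned}
-dY_s={}&\Big[f(X_s,I_s,Y_s,Z_s,U_s)+n\int_A[R_s(a')]^+\lambda_\pi(da')\Big]ds+dK_s\\
&-Z_s\cdot dW_s-\int_LU_s(\ell)\,\tilde\vartheta(ds,d\ell)-\int_AR_s(a')\,\tilde\pi(ds,da').
\end{aligned}
\end{equation}
Here $Y$ and $K$ are adapted and c\`adl\`ag, $K$ has finite variation with $K_t=0$, and $(Z,U,R)$ is predictable with
\[
\int_t^T\big(|Z_s|^2+|U_s|^2_{L^2(\lambda_\vartheta)}+|R_s|^2_{L^2(\lambda_\pi)}\big)\,ds<\infty\quad\text{a.s.}
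\]
Let $\Hb$ be the Hilbert space of triples for which this integral has finite expectation. Let $\Sb$ be the space of adapted c\`adl\`ag processes with $\E\sup_s|Y_s|^2<\infty$.

\begin{Definition}\label{defsol}
A \emph{solution of the BSDE with nonpositive jumps} is a quintuple $(Y,Z,U,R,K)$ satisfying (E$_0$) on $[t,T]$, with $Y,K\in\Sb$, $(Z,U,R)\in\Hb$, $K$ nondecreasing, $Y_T=g(X_T,I_T)$ and
\begin{equation}\label{cons}
R_s(a')\le0,\qquad d\P\otimes ds\otimes\lambda_\pi(da')\text{-a.e.}
\end{equation}
It is \emph{minimal} if $Y\le\bar Y$ for every solution $(\bar Y,\bar Z,\bar U,\bar R,\bar K)$.
\end{Definition}

We quote the following two results.
\begin{description}
\item[(R1)] \emph{Lipschitz BSDEs with jumps} (\cite[Lemma 2.4]{TL}, \cite[Section 2]{BBP}). Let $\xi\in L^2(\Fc_T)$. Let $F(s,y,z,u,r)$ be progressively measurable and uniformly Lipschitz in $(y,z,u,r)\in\R\times\R^d\times L^2(\lambda_\vartheta)\times L^2(\lambda_\pi)$, with $\E\int_t^T|F(s,0)|^2ds<\infty$. The BSDE with data $(\xi,F)$, without constraint and without $K$, has a unique solution in $\Sb\times\Hb$. If $Y'$ corresponds to other such data $(\xi',F')$, then
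\[
\E\sup_s|Y_s-Y'_s|^2\le C\,\E\Big[|\xi-\xi'|^2+\int_t^T|(F-F')(s,Y_s,Z_s,U_s,R_s)|^2ds\Big],
\]
where $C$ depends only on $T$ and the Lipschitz constants.
\item[(R2)] \emph{Peng's monotonic limit theorem} (\cite{Peng}; with jumps, \cite[Theorem 3.1]{Ess}). Let the quintuples $(Y^n,Z^n,U^n,R^n,K^n)$ satisfy (E$_0$) and be bounded in $\Sb\times\Hb\times\Sb$, with $K^n$ continuous and nondecreasing. Suppose that $Y^n$ increases pointwise to a process $Y$ with $\E\sup_s|Y_s|^2<\infty$. Then $Y$ satisfies (E$_0$), together with a weak limit point $(Z,U,R)$ of $(Z^n,U^n,R^n)$ in $\Hb$ and a nondecreasing process $K\in\Sb$.
\end{description}

\subsection{Comparison and smooth functions}

We need the comparison theorem with a random horizon, so we include its proof.

\begin{Lemma}\label{comp}
Let $n\ge0$, and let $\tau$ be a stopping time with values in $[t,T]$. Let $(Y,Z,U,R,K)$ and $(Y',Z',U',R',K')$ satisfy \emph{(E$_n$)} on $[t,\tau]$, with $\sup_{[t,\tau]}(|Y|+|Y'|)\in L^2$. Suppose that $Y_\tau\ge Y'_\tau$ and that $\kappa:=K-K'$ is nondecreasing on $[t,\tau]$. Then $Y\ge Y'$ on $[t,\tau]$. If moreover $Y_t=Y'_t$ a.s., then $\kappa_\tau=0$ a.s.
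\end{Lemma}

\begin{proof}
Write $\delta Y=Y-Y'$, and similarly for the other components. Change the arguments $y,z,u,r$ one at a time. The difference of the two brackets in (E$_n$) is then at least
\[
\alpha_s\,\delta Y_s+\theta_s\cdot\delta Z_s+\int_L\gamma_s\,\delta U_s\,d\lambda_\vartheta+\int_A\eta_s\,\delta R_s\,d\lambda_\pi,\qquad d\P\otimes ds\text{-a.e.},
\]
where $\alpha,\theta$ are bounded predictable difference quotients of $f$, and
\[
\gamma_s(\ell)=\gamma(X_{s^-},I_{s^-},\ell,Y'_{s^-},Z'_s,U'_s,U_s),\qquad \eta_s(a')=n\mathbf 1_{\{R'_s(a')>0\}}.
\]
Let $\Gamma_t=1$ and
\[
d\Gamma_s=\Gamma_{s^-}\Big(\alpha_s\,ds+\theta_s\cdot dW_s+\int_L\gamma_s(\ell)\,\tilde\vartheta(ds,d\ell)+\int_A\eta_s(a')\,\tilde\pi(ds,da')\Big).
\]
Then $\Gamma\in\Sb$, and $\Gamma>0$ because $\gamma_s\ge C_1>-1$ and $\eta_s\ge0$. By the product rule, $\Gamma_s\,\delta Y_s+\int_{(t,s]}\Gamma\,d\kappa$, stopped at $\tau$, is a local supermartingale. It is bounded below by the integrable variable $-\sup_{[t,\tau]}\Gamma|\delta Y|$, so it is a supermartingale. Thus
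\[
\Gamma_{s\wedge\tau}\,\delta Y_{s\wedge\tau}\ge\E\Big[\Gamma_\tau\,\delta Y_\tau+\int_{(s\wedge\tau,\tau]}\Gamma\,d\kappa\;\Big|\;\Fc_s\Big],
\]
which gives both assertions.
\end{proof}

For $\varphi\in C^{1,2}([0,T]\times\R^d)$ and $a\in A$, set
\begin{align*}
\Mc^a\varphi(t,x)&=\big(\varphi(t,x+\beta(x,a,\ell))-\varphi(t,x)\big)_{\ell\in L},\\
\Lc^a\varphi(t,x)&=b(x,a)\cdot D_x\varphi(t,x)+\tfrac12\tr\big(\sigma\sigma\trans(x,a)D_x^2\varphi(t,x)\big)\\
&\qquad+\int_L\big[\Mc^a\varphi(t,x)(\ell)-\beta(x,a,\ell)\cdot D_x\varphi(t,x)\big]\lambda_\vartheta(d\ell),\\
\Hc^a[\varphi]&=-\partial_t\varphi-\Lc^a\varphi-f\big(\cdot,a,\varphi,\sigma\trans(\cdot,a)D_x\varphi,\Mc^a\varphi\big).
\end{align*}
For $x$ in a bounded set we have $|\beta|\le C(1\wedge|\ell|)$, and this has two consequences. First, $X$ is bounded up to and including its exit time from a bounded set. Second, by Taylor's formula and dominated convergence, $\Hc^a[\varphi+\eps\chi](t,x)$ is finite and jointly continuous in $(\eps,t,x,a)$ for all $\varphi,\chi\in C^{1,2}$. No growth condition on these functions is needed.

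By It\^o's formula, \emph{the process $\varphi(s,X_s)$ satisfies \textup{(E$_n$)} for every $n$}, with $Z_s=\sigma\trans(X_{s^-},I_{s^-})D_x\varphi(s,X_{s^-})$, $U_s=\Mc^{I_{s^-}}\varphi(s,X_{s^-})$ and
\begin{equation}\label{ito}
R=0,\qquad dK_s=\Hc^{I_s}[\varphi](s,X_s)\,ds.
\end{equation}

\subsection{Penalization, barriers and the minimal solution}

Let $(Y^n,Z^n,U^n,R^n)\in\Sb\times\Hb$ be the solution of (E$_n$) with $K=0$ and $Y^n_T=g(X_T,I_T)$, given by (R1). It can be constructed in the filtration generated by the increments of the noise after $t$. Hence $v_n(t,x,a):=Y_t^{n,t,x,a}$ is deterministic. The next lemma is standard (compare \cite{BBP}).

\begin{Lemma}\label{markov}
Each $v_n$ is continuous, $v_n\le v_{n+1}$, and a.s.\ $Y^n_s=v_n(s,X_s,I_s)$ for all $s\in[t,T]$.
\end{Lemma}

\begin{proof}
The process $Y^{n+1}$ satisfies (E$_n$) with $dK_s=\int_A[R^{n+1}_s]^+d\lambda_\pi\,ds$, so $Y^{n+1}\ge Y^n$ by Lemma \ref{comp}.

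For continuity, extend $(X,I)$ as a constant before its starting time and solve the BSDE on $[0,T]$. Let $(t_k,x_k,a_k)\to(t,x,a)$, with corresponding processes $X^k,I^k,Y^{n,k}$. We have $\sup_s|I^k_s-I_s|\le|a_k-a|$ unless $\pi$ jumps between $t$ and $t_k$, an event whose probability tends to $0$. Gronwall's lemma then gives $\sup_s\E\big[|X^k_s-X_s|^2+|I^k_s-I_s|^2\big]\to0$. By (HBC1) and the moment bounds, the terminal values converge in $L^2$, and (R1) gives $Y^{n,k}\to Y^n$ in $\Sb$. Since $s\mapsto\E Y^n_s$ is continuous, $v_n(t_k,x_k,a_k)=\E Y^{n,k}_{t_k}\to v_n(t,x,a)$.

Finally, start the forward--backward system at time $s$ from an $\Fc_s$-measurable point $\zeta$ of $\R^d\times A$. If $\zeta$ takes finitely many values, uniqueness gives $Y^n_s=v_n(s,\zeta)$. The same estimates and the continuity of $v_n$ extend this to any $\zeta$ with moments of all orders. Taking $\zeta=(X_s,I_s)$ and using uniqueness, we get the identity for each fixed $s$. Both of its sides are c\`adl\`ag.
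\end{proof}

Define $v:=\sup_nv_n$ on $[0,T]\times\R^d\times A$. This function is lower semicontinuous, and $v(T,\cdot,\cdot)=g$. All our upper bounds on $v$ come from the next lemma.

\begin{Lemma}\label{barrier}
Let $\psi\in C^{1,2}([0,T]\times\R^d)$, and let $Q$ be a relatively open subset of $[0,T)\times\R^d$. Assume that $Q$ is bounded or that $\psi$ has polynomial growth. Suppose that, for every $a\in A$,
\[
\Hc^a[\psi]\ge0\ \text{ on }Q,\qquad v(\cdot,\cdot,a)\le\psi\ \text{ on }([0,T]\times\R^d)\setminus Q.
\]
Then $v(\cdot,\cdot,a)\le\psi$ on $[0,T]\times\R^d$ for every $a\in A$.
\end{Lemma}

\begin{proof}
Start from $(t,x,a)\in Q\times A$, and let $\tau\le T$ be the exit time of $(s,X_s)$ from $Q$. In both cases $\sup_{[t,\tau]}|\psi(s,X_s)|\in L^2$. By right-continuity $(\tau,X_\tau)\notin Q$, so
\[
\psi(\tau,X_\tau)\ge v(\tau,X_\tau,I_\tau)\ge Y^n_\tau.
\]
By \eqref{ito}, $\psi(s,X_s)$ satisfies (E$_n$) on $[t,\tau]$ with a nondecreasing $K$. Lemma \ref{comp} gives $\psi(t,x)\ge v_n(t,x,a)$ for every $n$.
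\end{proof}

Let $\hat g(x):=\max_{a\in A}g(x,a)$. This function is continuous.

\begin{Lemma}\label{global}
For every $x_0\in\R^d$ and $\eps>0$ there is a continuous function $\psi$ of polynomial growth on $[0,T]\times\R^d$ such that $\psi(T,x_0)=\hat g(x_0)+\eps$ and $v(\cdot,\cdot,a)\le\psi$ for all $a\in A$.
\end{Lemma}

\begin{proof}
Fix an even integer $p\ge\max(2,m)$. By the continuity and growth of $\hat g$, there is $M>0$ such that $\hat g(x)\le\hat g(x_0)+\eps+M|x-x_0|^p$ for all $x$. For $\rho>0$, put
\[
\psi(t,x)=\hat g(x_0)+\eps+M|x-x_0|^p+\big(e^{\rho(T-t)}-1\big)(1+|x|^p).
\]
Then $|D^j_x\psi|\le Ce^{\rho(T-t)}(1+|x|)^{p-j}$ for $j=0,1,2$, with $C$ independent of $\rho$. Taylor's formula and the linear growth of $b,\sigma,\beta$ and $f$ give
\[
\Hc^a[\psi](t,x)\ge(\rho-C')\,e^{\rho(T-t)}(1+|x|^p),
\]
with $C'>0$ independent of $\rho$ and $a$. Take $\rho=C'$ and apply Lemma \ref{barrier} with $Q=[0,T)\times\R^d$.
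\end{proof}

\begin{Proposition}\label{minimal}
For every $(t,x,a)$, the BSDE with nonpositive jumps has a minimal solution, and a.s.\ $Y_s=v(s,X_s,I_s)$ for all $s\in[t,T]$. In particular, $v(t,x,a)=Y_t^{t,x,a}$.
\end{Proposition}

\begin{proof}
By Lemma \ref{markov}, $Y^n_s$ increases to $Y_s:=v(s,X_s,I_s)$. By Lemma \ref{global}, $Y^0_s\le Y^n_s\le\psi(s,X_s)$, so $S:=\sup_{n,s}|Y^n_s|$ belongs to $L^2$. Put $K^n_s=n\int_t^s\int_A[R^n_r]^+d\lambda_\pi\,dr$, so that $(Y^n,Z^n,U^n,R^n,K^n)$ satisfies (E$_0$). Let $N_n$ be the norm of $(Z^n,U^n,R^n)$ in $\Hb$. Solving the equation for $K^n_T$ gives $\|K^n_T\|_{L^2}\le C(1+N_n)$. It\^o's formula for $|Y^n|^2$ then gives
\[
N_n^2\le\E S^2+2\,\E\Big[S\Big(\int_t^T|f(X_s,I_s,Y^n_s,Z^n_s,U^n_s)|\,ds+K^n_T\Big)\Big]\le C(1+N_n),
\]
with $C$ independent of $n$. Hence $N_n$ and $\|K^n_T\|_{L^2}$ are bounded, and (R2) provides $(Z,U,R,K)$. Testing the weak convergence against $\mathbf 1_{\{R>0\}}$, we get
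\[
\E\int_t^T\!\!\int_A[R_s]^+d\lambda_\pi\,ds\le\limsup_{n\to\infty}\frac{\E K^n_T}{n}=0,
\]
which is \eqref{cons}. Any other solution $\bar Y$ satisfies (E$_n$) for every $n$, since $\bar R\le0$. Lemma \ref{comp} gives $\bar Y\ge Y^n$, and so $\bar Y\ge Y$.
\end{proof}

\section{The HJB equation and its Feynman--Kac formula}\label{sec:ipde}

\subsection{The representation theorem}

The equation to be represented is
\begin{align}
-\partial_tw-\sup_{a\in A}\big[\Lc^aw+f\big(\cdot,a,w,\sigma\trans(\cdot,a)D_xw,\Mc^aw\big)\big]&=0\quad\text{on }[0,T)\times\R^d,\label{IPDE}\\
w(T,\cdot)&=\hat g\quad\text{on }\R^d.\label{term}
\end{align}
The left side of \eqref{IPDE} is $\inf_{a\in A}\Hc^a[w]$. For a locally bounded function $w$ on $[0,T)\times\R^d$ and $(t,x)\in[0,T]\times\R^d$, let $w_*(t,x)$ and $w^*(t,x)$ be its semicontinuous envelopes: the lower and upper limits of $w(t',x')$ as $(t',x')\to(t,x)$ with $t'<T$.

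\begin{Definition}\label{defvisc}
The function $w$ is a \emph{viscosity solution} of \eqref{IPDE}--\eqref{term} if $w^*(T,\cdot)\le\hat g\le w_*(T,\cdot)$ and if, for all $(t,x)\in[0,T)\times\R^d$ and $\varphi\in C^{1,2}([0,T]\times\R^d)$:
\begin{enumerate}
\item[(i)] (supersolution) if $\varphi\le w_*$ with equality at $(t,x)$, then $\inf_{a\in A}\Hc^a[\varphi](t,x)\ge0$;
\item[(ii)] (subsolution) if $\varphi\ge w^*$ with equality at $(t,x)$, then $\inf_{a\in A}\Hc^a[\varphi](t,x)\le0$.
\end{enumerate}
\end{Definition}

This is Definition 3.1 of \cite{KP}, with a constant added to the test function so that the global extremum is zero. We make one more assumption.
\begin{description}
\item[(HS)] The topological support of $\lambda_\pi$ is $A$.
\end{description}

\begin{Theorem}\label{main}
Assume \emph{(HFC)}, \emph{(HBC1)}, \emph{(HBC2)} and \emph{(HS)}. Let $v(t,x,a)=Y_t^{t,x,a}$ be given by the minimal solution of the BSDE with nonpositive jumps. Then
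\[
v(t,x,a)=v(t,x,a')\qquad\text{for all }(t,x)\in[0,T)\times\R^d\text{ and }a,a'\in A.
\]
The common value $w(t,x)$ is a viscosity solution of \eqref{IPDE}--\eqref{term}.
\end{Theorem}

\begin{Remark}
This contains Theorem 3.1 of \cite{KP}. There $A$ is the closure of its interior, and the support of $\lambda_\pi$ contains that interior, so (HS) holds. In addition, \cite{KP} assumes that the interior of $A$ is connected and that $\lambda_\pi(\partial A)=0$, and obtains the independence for interior points $a$. For one of the two terminal inequalities it also assumes a condition (HBC2$'$), under which $f$ depends on $u$ through a single integral. None of these restrictions is needed here. As in \cite{KP}, uniqueness for \eqref{IPDE}--\eqref{term} is not part of the statement.
\end{Remark}

The next two subsections prove Theorem \ref{main}.

\subsection{Independence of the initial regime}

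\begin{Proposition}\label{indep}
Under \emph{(HS)}, $v(t,x,\cdot)$ is constant on $A$ for every $(t,x)\in[0,T)\times\R^d$.
\end{Proposition}

\begin{proof}
Fix $a\in A$, and consider the minimal solution started from $(t,x,a)$. At an atom $(s,a')$ of $\pi$ with $t<s\le T$, we have $I_s=a'$ and $X_s=X_{s^-}$. Proposition \ref{minimal} and (E$_0$) therefore give
\[
v(s,X_{s^-},a')-Y_{s^-}=\Delta Y_s=R_s(a')-\Delta K_s\le R_s(a').
\]
Sum the positive parts over the atoms and take expectations. The two extreme terms are predictable, so the compensation formula and \eqref{cons} give
\[
\E\int_t^T\!\!\int_A\big[v(s,X_{s^-},a')-Y_{s^-}\big]^+\lambda_\pi(da')\,ds\le\E\int_t^T\!\!\int_A[R_s(a')]^+\lambda_\pi(da')\,ds=0.
\]
By Fubini's theorem, for $\lambda_\pi$-almost every $a'$, almost every path satisfies $v(s,X_{s^-},a')\le Y_{s^-}$ for almost every $s$. Fix such an $a'$, one such path, and times $s_k>t$ decreasing to $t$ at which the inequality holds. Since $X$ and $Y$ are right-continuous at $t$ and $v$ is lower semicontinuous,
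\[
v(t,x,a')\le\liminf_{k\to\infty}v(s_k,X_{s_k^-},a')\le\lim_{k\to\infty}Y_{s_k^-}=Y_t=v(t,x,a).
\]
Thus $\{a'\in A:v(t,x,a')\le v(t,x,a)\}$ has full $\lambda_\pi$-measure. This set is closed by lower semicontinuity, so it equals $A$ by (HS). Since $a$ was arbitrary, $v(t,x,\cdot)$ is constant.
\end{proof}

\subsection{Viscosity properties}

We may now set $w(t,x)=v(t,x,a)$ for $t<T$ and any $a\in A$. By $v\ge v_0$ and Lemma \ref{global}, $w$ is bounded on bounded sets. It is lower semicontinuous, so $w_*=w$ on $[0,T)\times\R^d$.

\begin{proof}[Proof of the terminal condition]
Lower semicontinuity of $v$ gives $w_*(T,x)\ge v(T,x,a)=g(x,a)$ for every $a\in A$. Lemma \ref{global} with $x_0=x$ gives $w^*(T,x)\le\hat g(x)+\eps$ for every $\eps>0$. Hence $w_*(T,\cdot)=w^*(T,\cdot)=\hat g$.
\end{proof}

In particular,
\begin{equation}\label{vlew}
v(\cdot,\cdot,a)\le w^*\quad\text{on all of }[0,T]\times\R^d,\qquad a\in A.
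\end{equation}

\begin{proof}[Proof of the supersolution property]
Let $\varphi\le w_*$ with equality at $(t,x)$, where $t<T$. Suppose that $\Hc^a[\varphi](t,x)<0$ for some $a\in A$. By continuity, there is $r\in(0,T-t)$ such that $\Hc^{a'}[\varphi](s,x')<0$ whenever $|s-t|+|x'-x|+|a'-a|<r$. Start from $(t,x,a)$, and let $\tau$ be the exit time of $(s,X_s,I_s)$ from this neighborhood. Then $t<\tau<T$ a.s., and $\varphi(s,X_s)$ is bounded on $[t,\tau]$. The minimal solution satisfies
\[
Y_\tau=w(\tau,X_\tau)\ge\varphi(\tau,X_\tau),\qquad Y_t=\varphi(t,x).
\]
Apply Lemma \ref{comp} with $n=0$ to $Y$ and $Y'_s=\varphi(s,X_s)$. By \eqref{ito}, $d\kappa_s=dK_s-\Hc^{I_s}[\varphi](s,X_s)\,ds$, so $\kappa$ is strictly increasing on $[t,\tau]$. The lemma gives $\kappa_\tau=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of the subsolution property]
Let $\varphi\ge w^*$ with equality at $(t,x)$, where $t<T$. Suppose that $\inf_{a\in A}\Hc^a[\varphi](t,x)>0$. For $r\in(0,T-t)$, put
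\[
\chi(s,x')=|s-t|^2+|x'-x|^2-r^2,\qquad Q=\{(s,x')\in[0,T]\times\R^d:\chi(s,x')<0\}.
\]
By continuity and the compactness of $A$, we can choose $r$ so that $\Hc^a[\varphi]>0$ on $\overline Q$ for all $a\in A$. We can then choose $\eps>0$ so that the same holds for $\psi:=\varphi+\eps\chi$. Outside $Q$ we have $\psi\ge\varphi\ge w^*\ge v(\cdot,\cdot,a)$ for all $a$, by \eqref{vlew}. Lemma \ref{barrier} gives $w\le\psi$. Since $\psi$ is continuous,
\[
w^*(t,x)\le\psi(t,x)=w^*(t,x)-\eps r^2,
\]
a contradiction. This completes the proof of Theorem \ref{main}.
\end{proof}

\section{Conclusion}\label{sec:concl}

Once the minimal solution has been constructed, the theorem of Kharroubi and Pham follows from the right-continuity of its paths, the lower semicontinuity of $v$, and the comparison lemma for BSDEs. The regime variable is never differentiated, which is why the interior and the boundary of $A$ play no role. The only requirement on the randomization is that its intensity be finite and charge every nonempty relatively open subset of $A$. Finite control sets and lower-dimensional ones, such as spheres, are thus covered by the same statement, with a generator depending on $(y,z,u)$.

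\end{document}
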